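\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[margin=1.3in]{geometry}
\usepackage{ytableau}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\ytableausetup{boxsize=1.2em,centertableaux}

\newcommand{\bon}{\overline{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rd}{\mathrm{read}}
\newcommand{\SDT}{\mathrm{SDT}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\ZZ}{\mathbf{Z}}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
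\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of the queer crystal $B(-\infty)$]
{A short construction of the limit crystal $B(-\infty)$\\ for the queer Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Salisbury and Scrimshaw that the crystals of the polynomial representations of $\q(n)$ have a direct limit, modeled by dual marginally large decomposition tableaux. All of these crystals are realized inside one set of tuples of hook words, where each is cut out by $n-1$ inequalities. The same description gives the character of the limit and recovers the crystal of every polynomial representation from it.
\end{abstract}

\maketitle

\section{Introduction}

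For a symmetrizable Kac--Moody algebra, Kashiwara's crystal $B(\infty)$ is the direct limit of the highest weight crystals $B(\lambda)$, and each $B(\lambda)$ can be cut back out of it~\cite{K91,K02}. In the classical types, the limit is described by the large and marginally large tableaux of Cliff~\cite{Cliff98} and of Hong and Lee~\cite{HL08}.

Crystal bases for the polynomial representations of the queer Lie superalgebra $\q(n)$ are due to Grantcharov, Jung, Kang, Kashiwara, and Kim~\cite{GJKKK15}. They realized these crystals~\cite{GJKKK14} on sets $\SDT(\lambda)$ of semistandard decomposition tableaux, a variant of the tableaux of Serrano~\cite{Serrano10}. Salisbury and Scrimshaw~\cite{SS} then proved that the $\SDT(\lambda)$, aligned at their lowest weights, form a directed system whose limit is the set $\SDT(-\infty)$ of dual marginally large tableaux. This limit is their candidate for $B(-\infty)$. Their proof, the only one we know of, follows the bracketing of a reading word as a column is inserted. It uses the characterization of decomposition tableaux by forbidden configurations, an iterated case analysis, further arguments for the two odd operators, and the diamond lemma for the uniqueness of representatives.

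The purpose of this note is to prove their theorem (Theorem~\ref{thm:main}) directly from the definition of a decomposition tableau. Number the rows $n,\dotsc,1$ from the top, erase the initial run of $j$'s from each row $j$, and call what is left the \emph{tail}. There are two steps, each an inspection of the hook subwords of two adjacent rows. First, the tails of shape $\lambda$ are characterized by lower bounds on the differences of consecutive row lengths (Lemma~\ref{lem:tails}). Second, the lowering operators, even and odd alike, see only the tail (Lemma~\ref{lem:lowering}). So the crystals are nested subsets of one set, and the limit is their union. The only outside result needed is that $\SDT(\lambda)$ is a crystal, which the statement already presupposes.

Two other results of~\cite{SS} follow quickly. The character of the limit is obtained by a direct count (Proposition~\ref{prop:char}). The crystal $\SDT(\lambda)$ is recovered from the limit for every $\lambda$ (Theorem~\ref{thm:recover}). In~\cite{SS} this is done when all $n$ coordinates of $\lambda$ are distinct, and a modified tensor product rule is predicted to handle the rest; we give such a rule. The algorithm of~\cite{SS} that lists the lowest weight elements is not treated here.

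The model and the transition maps are those of~\cite{SS}, as is the idea of cancelling a block of $(i+1)$'s against a block of $i$'s at the end of the reading word. Disregarding the initial runs is a familiar device for ordinary marginally large tableaux; see~\cite{KP,LS}. Our inequalities are analogous to Kashiwara's description of $B(\lambda)$ inside $B(\infty)$ by the functions $\varepsilon_i^*$~\cite{K95}, of which tableau versions appear in~\cite{KL,Lee14}. Marberg and Scrimshaw~\cite{MS} recently derived a product formula for the character of a different limit, on set-valued tableaux, by splitting it into rows.

\section{Background}

\subsection{Abstract $\q(n)$-crystals}

Fix $n\ge2$, and put $I_0=\{1,\dotsc,n-1\}$ and $I=I_0\sqcup\{\bon\}$. With $\epsilon_1,\dotsc,\epsilon_n$ the standard basis of $\ZZ^n$, put $\alpha_i=\epsilon_i-\epsilon_{i+1}$. In expressions such as $\alpha_i$, $i+1$, and $n-i$, the index $\bon$ is read as $1$.

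\begin{dfn}\label{dfn:crystal}
An \defn{abstract $\q(n)$-crystal} is a set $\B$ with maps $\wt\colon\B\to\ZZ^n$, $\varepsilon_i,\varphi_i\colon\B\to\ZZ\sqcup\{-\infty\}$ for $i\in I_0$, and \defn{operators} $e_i,f_i\colon\B\to\B\sqcup\{\zero\}$ for $i\in I$, subject to the following.
\begin{enumerate}
\item For $i\in I$ and $b,b'\in\B$, we have $f_ib=b'$ if and only if $b=e_ib'$. In that case $\wt(b)=\wt(b')+\alpha_i$ and, if $i\in I_0$, also $\varphi_i(b)=\varphi_i(b')+1\neq-\infty$.
\item For $i\in I_0$, we have $\varphi_i(b)=\varepsilon_i(b)+\wt(b)_i-\wt(b)_{i+1}$.
\item For $3\le i<n$, the operators $e_{\bon}$ and $f_{\bon}$ commute with $e_i$ and $f_i$, and they preserve $\varepsilon_i$ and $\varphi_i$ wherever they are nonzero.
\end{enumerate}
\end{dfn}

\begin{remark}
The definition in~\cite{GJKKK15,SS} also asks that all weights lie in $\ZZ_{\ge0}^n$. That condition has to be left out when discussing the limit, which has an element of weight $\alpha_1$.
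\end{remark}

An \defn{embedding} is an injection $\psi$ that preserves $\wt$, $\varepsilon_i$, $\varphi_i$ and satisfies $\psi(xb)=x\psi(b)$ whenever $x$ is an operator with $xb\ne\zero$. An \defn{isomorphism} is a bijective embedding whose inverse is an embedding.

The \defn{direct limit} of a directed system of embeddings is formed as in~\cite[p.~74]{K02}. Its elements are the classes $[b]$ of the direct limit of sets, and they inherit $\wt$, $\varepsilon_i$, $\varphi_i$. We have $x[b]=[xb']$ if some representative $b'$ of $[b]$ has $xb'\neq\zero$, and $x[b]=\zero$ otherwise. Any finite computation with the operators can be carried out in one sufficiently large member of the system, so the limit is again an abstract $\q(n)$-crystal.

\subsection{Decomposition tableaux}

A \defn{hook word} is a word of the form $u_1\ge\dots\ge u_k<\dots<u_N$ with $1\le k\le N$, or the empty word. Two properties are immediate.
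\begin{itemize}
\item[(H1)] A hook word remains one after prefixing a letter at least as large as its first letter.
\item[(H2)] In a hook word with letters at most $m$, an $m$ that has a smaller letter somewhere to its left is the last letter.
\end{itemize}
Write $|u|$ for the length of a word $u$, and $h(u)$ for the greatest length of a hook subword of $u$. Subwords need not be consecutive.

We list the parts of a strict partition in increasing order:
\[
\Lambda=\{\lambda\in\ZZ^n : 0\le\lambda_1\le\dots\le\lambda_n,\ \text{with $\lambda_j<\lambda_{j+1}$ whenever $j<n$ and $\lambda_j>0$}\}.
\]
This set is closed under addition, so the order given by $\lambda\le\lambda+\mu$ for $\lambda,\mu\in\Lambda$ is directed. The rows of the shifted diagram of $\lambda$ are numbered $n,n-1,\dotsc,1$ from the top, and row $j$ has $\lambda_j$ boxes. We set $\lambda_0=0$.

\begin{dfn}[\cite{GJKKK14}]
Let $T$ be a filling of shape $\lambda\in\Lambda$ by $1,\dotsc,n$, and let $v_j$ be its row $j$, read from left to right. Then $T$ is a \defn{semistandard decomposition tableau}, or just a \defn{tableau}, if every $v_j$ is a hook word and
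\[
h(v_jv_{j+1})\le\lambda_{j+1}\qquad\text{for all } j\in I_0.
\]
The set of these tableaux is $\SDT(\lambda)$.
\end{dfn}

Let $\wt(T)_k$ be the number of $k$'s in $T$. For $i\in I_0$, form $\rd_i(T)$ by reading the rows from top to bottom, each from right to left, and keeping only the letters $i$ and $i+1$. Pair these letters as brackets, with $i+1$ opening and $i$ closing. Then $\varphi_i(T)$ counts the unpaired $i$'s and $\varepsilon_i(T)$ the unpaired $(i+1)$'s. The operator $f_i$ turns the last unpaired $i$ into $i+1$, and $e_i$ turns the first unpaired $i+1$ into $i$. If the first letter of $\rd_1(T)$ is $1$, then $f_{\bon}$ turns it into $2$; if it is $2$, then $e_{\bon}$ turns it into $1$. An operator with no letter to act on gives $\zero$.

\begin{thm}[{\cite[Theorem~2.5]{GJKKK14}}]\label{thm:GJKKK}
For each $\lambda\in\Lambda$, these maps make $\SDT(\lambda)$ a connected abstract $\q(n)$-crystal.
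\end{thm}

Connectedness is used only in Section~\ref{sec:recover}. Let $L^\lambda$ be the tableau with $v_j=j^{\lambda_j}$ for all $j$. Our indexing is chosen so that $\wt(L^\lambda)=\lambda$; the same shape is labeled $-\lambda_n\epsilon_1-\dots-\lambda_1\epsilon_n$ in~\cite{SS}.

\section{Main results}

We first prove the two lemmas on tails and then deduce the description of the limit. The last two subsections are applications.

\subsection{Tails}

Row $j$ of a tableau has all letters at most $j$. This follows by descending induction on $j$: if $v_j$ had a letter $k>j$, then by (H1) the word $kv_{j+1}$ would be a hook subword of $v_jv_{j+1}$ of length $\lambda_{j+1}+1$.

\begin{dfn}
Let $\HH_j$ be the set of hook words in $1,\dotsc,j$ that do not begin with $j$, including the empty word $\emptyset$. Put $\HH=\HH_1\times\dots\times\HH_n$. The rows of a tableau $T$ factor uniquely as
\[
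v_j=j^{a_j}c_j,\qquad a_j=a_j(T)\ge0,\quad c_j\in\HH_j.
\]
We call $j^{a_j}$ the \defn{run} of row $j$, and $\tau(T)=(c_1,\dotsc,c_n)\in\HH$ the \defn{tail} of $T$. Set $\tau(\zero)=\zero$.
\end{dfn}

\begin{lemma}\label{lem:tails}
For $\lambda\in\Lambda$, the map $\tau$ is a bijection from $\SDT(\lambda)$ onto
\[
\HH(\lambda)=\{c\in\HH : h(c_jc_{j+1})-|c_j|\le\lambda_{j+1}-\lambda_j\ \text{for all } j\in I_0\}.
\]
\end{lemma}

\begin{proof}
Fix $c\in\HH$ and put $a_j=\lambda_j-|c_j|$. The only possible preimage of $c$ has rows $v_j=j^{a_j}c_j$, and the inequalities read
\begin{equation}\label{eq:gap}
a_j+h(c_jc_{j+1})\le\lambda_{j+1}.
\end{equation}
Since $h(c_jc_{j+1})\ge|c_{j+1}|$ and $c_1=\emptyset$, they force $a_n\ge\dots\ge a_1\ge0$. So in both directions we may assume that all $a_j\ge0$. The $v_j$ are then hook words by (H1), and we must show that~\eqref{eq:gap} is equivalent to $h(v_jv_{j+1})\le\lambda_{j+1}$.

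A hook subword of $v_jv_{j+1}$ that meets the run of row $j+1$ is never too long. Either it lies in $v_{j+1}$, or it begins in $v_j$, stops at its first $j+1$ by (H2), and has length at most $\lambda_j+1\le\lambda_{j+1}$. The other hook subwords are those of $j^{a_j}c_jc_{j+1}$. Their greatest length is $a_j+h(c_jc_{j+1})$ by (H1), because a longest hook subword of $c_jc_{j+1}$ can be chosen not to begin with $j+1$. (By (H2), one that does is a single letter, and the first letter of $c_{j+1}$ serves instead.)
\end{proof}

\begin{lemma}\label{lem:lowering}
Let $T\in\SDT(\lambda)$ have tail $c$, and let $i\in I_0$. Then
\begin{equation}\label{eq:word}
\rd_i(T)=w\,(i+1)^a\,i^b,\qquad a=a_{i+1}(T),\quad b\le\min(a,\lambda_i),
\end{equation}
where $w$ is the part read from $c_n,\dotsc,c_{i+1}$. Consequently, $\varphi_i(T)$ for $i\in I_0$ and $\tau(f_iT)$ for $i\in I$ depend only on $c$, and not on $\lambda$.
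\end{lemma}

\begin{proof}
After $w$, we read the run of row $i+1$ and then the $i$'s of row $i$, say $b$ of them. By (H1), the word $i^bc_{i+1}$ is a hook subword of $v_iv_{i+1}$. Hence $b+|c_{i+1}|\le\lambda_{i+1}$, that is, $b\le a$.

It follows that the unpaired $i$'s of $\rd_i(T)$ are those of $w$, and that $\rd_1(T)$ begins with $1$ exactly when its part $w$ does. So for every $i\in I$, the tail determines whether $f_i$ acts and which letter of $c_n,\dotsc,c_{i+1}$ it changes. If that letter is in $c_j$, the new tail is obtained by making the change and erasing any initial $j$'s from $c_j$.
\end{proof}

\begin{ex}\label{ex:tail}
Let $n=3$ and $c=(\emptyset,1,2)$. Then $c\in\HH(\lambda)$ exactly when $\lambda_1<\lambda_2<\lambda_3$. Three tableaux with this tail are
\[
\ytableaushort{32,\none1}\ ,\qquad
\ytableaushort{3332,\none21,\none\none1}\ ,\qquad
\ytableaushort{33332,\none221,\none\none1}\ .
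\]
The operator $f_2$ sends each to a tableau with tail $(\emptyset,1,\emptyset)$. The raising operators do depend on the shape: $e_1$ vanishes on the first two tableaux but not on the third.
\end{ex}

\subsection{The direct limit}

Let $\T_{-\lambda}=\{t_{-\lambda}\}$ be the one-element crystal of weight $-\lambda$ with $\varepsilon_i=\varphi_i=-\infty$. The crystal $\SDT(\lambda)\otimes\T_{-\lambda}$ has the same elements, operators, and functions $\varphi_i$ as $\SDT(\lambda)$. Its weights are shifted by $-\lambda$, and $\varepsilon_i$ is then given by Definition~\ref{dfn:crystal}(2).

\begin{cor}[{\cite[Lemma~3.12, Corollary~3.13]{SS}}]\label{cor:system}
For $\lambda,\mu\in\Lambda$, prefixing $j^{\mu_j}$ to each row $j$ is an embedding
\[
\upsilon_{\lambda,\lambda+\mu}\colon\SDT(\lambda)\otimes\T_{-\lambda}\longrightarrow\SDT(\lambda+\mu)\otimes\T_{-\lambda-\mu}
\]
that takes $L^\lambda\otimes t_{-\lambda}$ to $L^{\lambda+\mu}\otimes t_{-\lambda-\mu}$. These embeddings form a directed system.
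\end{cor}

\begin{proof}
By Lemma~\ref{lem:tails}, these maps are the inclusions $\HH(\lambda)\subseteq\HH(\lambda+\mu)$, so they are well defined, injective, and compatible. They preserve the shifted weight. By Lemma~\ref{lem:lowering}, they preserve $\varphi_i$ and commute with $f_i$ for all $i\in I$. By Definition~\ref{dfn:crystal}(1) and~(2), they therefore preserve $\varepsilon_i$ and commute with each $e_i$ wherever it is nonzero.
\end{proof}

We now recall the model from~\cite{SS}. To \defn{push in} a trivial column of height $n-i$ is to prefix one $j$ to row $j$ for every $j>i$. To \defn{push out} such a column is the reverse operation. Neither changes the tail.

\begin{dfn}[{\cite[Definitions~3.5 and~3.10]{SS}}]\label{dfn:model}
A tableau $M\in\SDT(\lambda)$ is \defn{dual marginally large} if
\begin{equation}\label{eq:marginal}
a_j(M)-\lambda_{j-1}=1\qquad\text{for } 1\le j\le n.
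\end{equation}
Let $\SDT(-\infty)$ be the set of such tableaux of all shapes, with $\wt$, $\varepsilon_i$, $\varphi_i$ taken from $M\otimes t_{-\lambda}$. For $x\in\{e_i,f_i\}$ with $i\in I$, the corresponding operator $\hat x$ on $\SDT(-\infty)$ is as follows. Compute $xM$ in $\SDT(\lambda)$. If it is $\zero$ or dual marginally large, then $\hat xM=xM$. Otherwise, obtain $\hat xM$ from $xM$ by pushing a trivial column of height $n-i$ in if $x=e_i$, and out if $x=f_i$.\footnote{The height is printed as $n-i+1$ in~\cite[Definition~3.10]{SS}. The intended value $n-i$ is the one used in the example and figure that follow it.}
\end{dfn}

\begin{ex}
The third tableau $M$ of Example~\ref{ex:tail} is dual marginally large. As in~\cite[Example~3.11]{SS},
\[
e_1M=\ytableaushort{33332,\none211,\none\none1}\ ,\qquad
\hat e_1M=\ytableaushort{333332,\none2211,\none\none1}\ .
\]
\end{ex}

\begin{thm}[{\cite[Theorem~3.14]{SS}}]\label{thm:main}
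Definition~\ref{dfn:model} makes $\SDT(-\infty)$ an abstract $\q(n)$-crystal, and $M\mapsto[M]$ is an isomorphism
\[
\SDT(-\infty)\cong\varinjlim_{\lambda\in\Lambda}\SDT(\lambda)\otimes\T_{-\lambda}.
\]
Moreover, $\tau\colon\SDT(-\infty)\to\HH$ is a bijection.
\end{thm}

\begin{proof}
The transition maps are inclusions of sets of tails, so two tableaux have the same class exactly when they have the same tail. For a given $c\in\HH$, condition~\eqref{eq:marginal} says that $\lambda_j=\lambda_{j-1}+1+|c_j|$ for all $j$. This determines $\lambda\in\Lambda$, and $c\in\HH(\lambda)$ because $h(c_jc_{j+1})-|c_j|\le|c_{j+1}|$. By Lemma~\ref{lem:tails}, exactly one dual marginally large tableau has tail $c$. Thus $\tau$ and $M\mapsto[M]$ are bijections, and the latter preserves $\wt$, $\varepsilon_i$, $\varphi_i$ by definition. It remains to match $\hat xM$ with $x[M]$, since the axioms are then inherited from the limit.

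Suppose that $xM=\zero$. We claim that $xT=\zero$ for every $T$ with the same tail, so that $x[M]=\zero$. For $x=f_i$, this is Lemma~\ref{lem:lowering}. In~\eqref{eq:word} for $M$ we have $a>\lambda_i\ge b$, so $x$ cannot be $e_i$ with $i\in I_0$. If $x=e_{\bon}$, then the nonempty word $\rd_1(M)$ begins with $1$, and hence so do $w$ and $\rd_1(T)$.

Suppose that $xM\ne\zero$, so that $x[M]=[xM]$. By~\eqref{eq:word}, when $e_i$ with $i\in I$ acts on any tableau, it decreases either a letter of the tail or the rightmost letter of the run of row $i+1$. So it fixes all the numbers $a_j$, except that $a_{i+1}$ may drop by one. Its inverse $f_i$ therefore fixes them all, except that $a_{i+1}$ may rise by one. Pushing a trivial column of height $n-i$ in (resp.\ out) changes $a_{i+1}-\lambda_i$ by $1$ (resp.\ $-1$) and fixes the other differences in~\eqref{eq:marginal}. Pushing out is possible because all runs of $f_iM$ are nonempty. Hence $\hat xM$ satisfies~\eqref{eq:marginal} and has the tail of $xM$, so it is the dual marginally large representative of $x[M]$.
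\end{proof}

\subsection{The character}

The following product is identified in~\cite{SS} with the character of $U_q^+\bigl(\q(n)\bigr)$. There it is reached as a limit of character formulas for the irreducible modules.

\begin{prop}[{\cite[Proposition~3.15]{SS}}]\label{prop:char}
We have
\[
\ch\SDT(-\infty)=\prod_{1\le k<j\le n}\frac{1+e^{\epsilon_k-\epsilon_j}}{1-e^{\epsilon_k-\epsilon_j}}.
\]
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main}, we may sum over $\HH_1\times\dots\times\HH_n$, where a letter $k$ of $c_j$ contributes $\epsilon_k-\epsilon_j$ to the weight. Fix the multiset of letters of $c_j$ that are less than $j$, and suppose that it has $s$ distinct values. If $s=0$, then $c_j=\emptyset$. Otherwise $c_j$ is specified by the set of letters after its last minimal letter. This is an arbitrary subset of the set consisting of $j$ and the $s-1$ nonminimal values. In both cases there are $2^s$ words. With $y_k=e^{\epsilon_k-\epsilon_j}$, the factor $\HH_j$ thus contributes
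\[
\prod_{k<j}(1+2y_k+2y_k^2+\cdots)=\prod_{k<j}\frac{1+y_k}{1-y_k}.\qedhere
\]
\end{proof}

\subsection{Recovering $\SDT(\lambda)$ for every $\lambda$}\label{sec:recover}

Let $\R^\vee_\lambda=\{r_\lambda^\vee\}$ be the one-element crystal of weight $\lambda$ with $\varepsilon_i=0$ and $\varphi_i=\lambda_i-\lambda_{i+1}$. On $\SDT(-\infty)\otimes\R^\vee_\lambda$, the tensor product rule of~\cite[(2.1)]{SS} takes the following form. For $i\in I_0$, put $m_i=\varepsilon_i(M)-\lambda_i+\lambda_{i+1}$. Then
\[
\wt(M\otimes r_\lambda^\vee)=\wt(M)+\lambda,\qquad
\varepsilon_i(M\otimes r_\lambda^\vee)=\max(0,m_i),\qquad
x(M\otimes r_\lambda^\vee)=\hat xM\otimes r_\lambda^\vee,
\]
except that, for $i\in I_0$, the operator $e_i$ gives $\zero$ if $m_i\le0$ and $f_i$ gives $\zero$ if $m_i<0$. The functions $\varphi_i$ are given by Definition~\ref{dfn:crystal}(2).

The \defn{modified rule} also sets $e_{\bon}b=\zero$ whenever $\wt(b)_1=\wt(b)_2=0$. That is, it deletes the $\bon$-arrow into any such $b$.

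Write $M_T$ for the dual marginally large tableau with the same tail as $T$, and $L^{-\infty}$ for the one with empty tail.

\begin{thm}\label{thm:recover}
Let $\lambda\in\Lambda$. Under the modified rule, $\iota(T)=M_T\otimes r^\vee_\lambda$ is an isomorphism from $\SDT(\lambda)$ onto the connected component of $L^{-\infty}\otimes r^\vee_\lambda$. This component consists of the $M\otimes r_\lambda^\vee$ with $\tau(M)\in\HH(\lambda)$. If $\lambda_1<\dots<\lambda_n$, the same holds under the unmodified rule.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:tails}, the map $\iota$ is injective and its image is the stated set. Since $M_T$ and $T\otimes t_{-\lambda}$ have the same class, we have $\wt(M_T)=\wt(T)-\lambda$ and $m_i=\varepsilon_i(T)\ge0$. So $\iota$ preserves $\wt$, $\varepsilon_i$, $\varphi_i$. For $i\in I_0$, the rule never suppresses $f_i$ at $\iota(T)$, and it suppresses $e_i$ exactly when $e_iT=\zero$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:lowering}, the map $\iota$ therefore commutes with all the unmodified operators, except possibly with $e_{\bon}$ when $e_{\bon}T=\zero$.

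In that case $\rd_1(T)$ either begins with $1$ or is empty. If it begins with $1$, then so does $\rd_1(M_T)$ by~\eqref{eq:word}, and $e_{\bon}\iota(T)=\zero$ as required. It is empty exactly when the modification applies to $\iota(T)$. This cannot happen if $\lambda_1<\lambda_2$, because row $2$ then contains a $1$ or a $2$.

Hence $\iota$ commutes with all operators, and its image is a union of components. The image is connected by Theorem~\ref{thm:GJKKK}, and it contains $\iota(L^\lambda)=L^{-\infty}\otimes r_\lambda^\vee$.
\end{proof}

The last assertion of Theorem~\ref{thm:recover} is~\cite[Theorem~3.21]{SS}. There the second factor is $\R^\vee_{\lambda-k(1,\dotsc,1)}$, which changes only the weights, by a constant shift.

\end{document}
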